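# The separation problem for Schrödinger operators: a necessary and sufficient condition, and a converse to Shen's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $d\ge1$ and $1<p<\infty$ we characterize the potentials $V\ge 0$ for which the domain of $-\Delta+V$ in $L^p(\mathbb R^d)$ is $W^{2,p}\cap D(V)$. No smoothness, doubling or symmetry is assumed. The criterion tests one solution of the homogeneous equation in each ball. It yields a corrected form of Simon's conjecture on radial potentials. We also prove that for $p>d/2$ the maximal inequality holds uniformly in the coupling constant if and only if $V$ is in the reverse Hölder class $RH_p$. For general $p$ we give an explicit condition on $V$ that determines the critical exponent.

## 1. Introduction and results

Throughout, $d\ge1$, $1<p<\infty$, and $V:\mathbb R^d\to[0,\infty)$ is Borel and locally integrable outside a closed polar set. This covers all nonnegative $V\in L^1_{\rm loc}$, and arbitrary point singularities when $d\ge2$. Let $H=-\Delta+V$ be the form sum and $H_p$ its realization in $L^p$.

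Following Everitt and Giertz [9], $H$ is *separated in $L^p$* if $D(H_p)\subset D(V)$. This is equivalent to $D(H_p)=W^{2,p}\cap D(V)$, and to the boundedness of $V(H+1)^{-1}$ on $L^p$. The homogeneous version is the *maximal inequality*
$$\|\Delta u\|_p+\|Vu\|_p\le C\|Hu\|_p,\qquad u\in D(H_p),\tag{1.1}$$
which is equivalent to the boundedness of $VH^{-1}$. The separation problem asks which potentials have these properties.

### Previous results

- For $p=1$, (1.1) holds for every $0\le V\in L^1_{\rm loc}$ (Kato, Gallouët–Morel; see [2]).
- For $d=1$ the Green function factorizes, and the problem reduces to weighted Hardy inequalities; see Chernyavskaya–Shuster [4].
- In higher dimensions there are many sufficient conditions, such as $|\nabla V|\le\gamma V^{3/2}$ with $\gamma<2$ for $p=2$ [10]. See Davies [8], Okazawa [13], Otelbaev [14], Boimatov [3] and Kucharski–Wróbel [12].
- Write $\langle g\rangle_B$ for the mean of $g$ over $B$. Then $V\in RH_p$ means that $\langle V^p\rangle_B^{1/p}\le C\langle V\rangle_B<\infty$ for all balls. Shen [17] proved that $V\in RH_p$ implies (1.1) when $d\geq 3$ and $p\ge d/2$. Auscher and Ben Ali [2] removed these restrictions.
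- Simon [19] conjectured that for $d\ge5$ every radial $V\ge0$ that is bounded away from the origin gives separation in $L^2$. Perelmuter [15] recently disproved this.

To my knowledge, no necessary and sufficient condition for general $V\geq 0$ was known for any $d\ge2$ and $p>1$, and no converse to Shen's theorem was known.

### The criterion

For a ball $B$ let $h_B$ be the *gauge*: the solution of $Hh=0$ in $B$ with $h=1$ on $\partial B$, defined precisely in §2. Put
$$V_r(x)=V(x)\,h_{B(x,r)}(x),\qquad J_r=(-\Delta+r^{-2})^{-1}.$$

**Theorem 1.** *$H$ is separated in $L^p$ if and only if there is a constant $C$ such that*
$$\|V_r\varphi\|_p\le C\big(\|\Delta\varphi\|_p+r^{-2}\|\varphi\|_p\big)\quad\text{for all }\varphi\in C_c^\infty(\mathbb R^d),\ 0<r\le1.\tag{1.2}$$
*The maximal inequality (1.1) holds if and only if (1.2) holds for all $r>0$. More precisely, for $0<R\le\infty$ let*
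$$S_R=\|V(H+R^{-2})^{-1}\|_{p\to p},\qquad N_R=\sup_{0<r\le R,\ r<\infty}\|V_rJ_r\|_{p\to p}.$$
*Then, with $C=C(d,p)$,*
$$C^{-1}N_R\le S_R\le C(1+N_R)^p .$$

Condition (1.2) is a trace inequality for the free Laplacian, and such inequalities are completely understood. This gives the following forms of the criterion.

**Corollary 2.** *Consider the condition*
$$\sup_{B=B(x,r),\ r\le1}\ r^2\,\big\langle (Vh_{2B})^q\big\rangle_B^{1/q}<\infty.\tag{$M_q$}$$

1. *If $p>d/2$, then $H$ is separated in $L^p$ if and only if $(M_p)$ holds. This includes $L^2$ in dimensions $1,2,3$.*
2. *For every $p$, $(M_p)$ is necessary, and $(M_q)$ for some $q>p$ is sufficient.*
3. *For every $p$, separation is equivalent to $\int_EV_r^p\le C\operatorname{cap}_r(E)$ for all compact $E$ and $r\le1$. Here $\operatorname{cap}_r(E)$ is the infimum of $\|\Delta\varphi\|_p^p+r^{-2p}\|\varphi\|_p^p$ over $\varphi\in C_c^\infty$ with $\varphi\ge1$ on $E$.*

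*The same statements hold for (1.1) if all radii are allowed.*

For example, let $V=c|x|^{-2}$ with $c>0$ and $d\ge2$. Then $h_{B(0,r)}=(|x|/r)^b$, where $b>0$ and $b(b+d-2)=c$. Separation therefore holds exactly when $(2-b)p<d$. For $p=2$ this is Simon's threshold $c>d(4-d)/4$ [19]. So the answer can change when $V$ is multiplied by a constant, and the gauge records this dependence.

For radial potentials and $p<d/2$, it suffices to test on annuli that stay away from the origin. For $p=2$ this is Simon's range $d\ge5$.

**Corollary 3.** *Let $1<p<d/2$, and let $V$ be radial and locally integrable on $\mathbb R^d\setminus\{0\}$. Then $H$ is separated in $L^p$ if and only if*
$$\sup\Big\{r^{2p-1}\int_s^{s+r}V_r(t)^p\,dt:\ s>0,\ 0<r\le\min(1,s/4)\Big\}<\infty.\tag{1.3}$$
*In particular this holds if $\operatorname{ess\,sup}_{[s,2s]}V\le C(1+s^{-2}+\operatorname{ess\,inf}_{[s,2s]}V)$ for all $s>0$.*

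### Estimates uniform in the coupling constant

Call $V\not\equiv0$ *uniformly $L^p$-separated* if
$$S:=\sup_{\lambda>0}\|\lambda V(-\Delta+\lambda V)^{-1}\|_{p\to p}<\infty .$$
This is the semiclassical form of (1.1). For this property we obtain conditions on $V$ alone.

**Theorem 4 (converse to Shen's theorem).** *Let $p>\max(1,d/2)$. Then $V\not\equiv 0$ is uniformly $L^p$-separated if and only if $V\in RH_p$.*

For smaller $p$ a larger class appears. Put
$$v(B)=\exp\langle\log V\rangle_B,\qquad a(x,r)=r^2v(B(x,r)),\qquad a^*(x,r)=\sup_{0<s\le r}a(x,s).$$
Say that $V$ belongs to the *screened reverse Hölder class* $SRH_q$ if
$$\log V\in BMO\qquad\text{and}\qquad\sup_{B=B(x,r)}\Big\langle\Big(\frac{r^2V}{a^*(\cdot,r)}\Big)^q\Big\rangle_B<\infty .$$
With $a$ in place of $a^*$ this would be $RH_q$. For $\alpha\ge2$, the potential $|x|^{-\alpha}$ lies in $SRH_q$ for all $1<q<d/2$ (take $s=\min(r,|x|/2)$), but it lies in $RH_q$ only if $q<d/\alpha$.

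**Theorem 5.**

1. *If $V\in SRH_q$, then $V$ is uniformly $L^p$-separated for all $1<p<q$.*
2. *If $V$ is uniformly $L^p$-separated, then $V\in SRH_q$ for all $1<q<p$.*

Theorem 5 determines the critical exponent for uniform separation in every dimension. When that exponent is at most $d/2$, the endpoint itself is decided by Theorem 1 applied to each $\lambda V$, and not by Theorem 5.

**Method.** Shen [18] characterized the boundedness of Riesz transforms for divergence-form operators by reverse Hölder estimates for null solutions. Theorem 1 is in that spirit, but its proof is different. Let $Hu=f$. We measure a range of scales by the total amount $L$ of Feynman–Kac killing in it. Such a range contributes an operator of norm $O(L^{1-1/p})$. The rest of $Vu$ is bounded by $L^{-1}$ times the same operator applied to $Vu$, and is absorbed when $L$ is large.

## 2. Preliminaries

In §§2–3, implicit constants depend only on $d$ and $p$. Write $p'=p/(p-1)$, and let $M$ be the uncentred Hardy–Littlewood maximal operator.

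Let $X$ be Brownian motion with generator $\Delta$, and let $\tau_\Omega$ be its exit time from an open set $\Omega$. Put $e(t)=\exp(-\int_0^tV(X_s)\,ds)$ and
$$h_\Omega(x)=E_x\,e(\tau_\Omega),\qquad G_V^\Omega f(x)=E_x\int_0^{\tau_\Omega}e(t)f(X_t)\,dt,\qquad G_V=G_V^{\mathbb R^d}.$$
The operators $G_V^\Omega$ are symmetric, and $(H+\mu)^{-1}=G_{V+\mu}$. For bounded $V$ see [5]; the general case follows by monotone approximation. We interpret $H^{-1}$ as $G_V$. Note that $h_\Omega$ decreases as $\Omega$ grows.

Call $x$ *regular* if $P_x$-almost surely $\int_0^tV(X_s)ds<\infty$ for all $t$. Almost every $x$ is regular. Indeed, a path started off the polar set stays, up to time $t$, in a compact set $K$ on which $V$ is integrable, and $x\mapsto E_x\int_0^t(V1_K)(X_s)ds$ is integrable.

For paths from regular points,
$$1-e(t)=\int_0^tV(X_s)e(s)\,ds=\int_0^tV(X_s)\frac{e(t)}{e(s)}\,ds.\tag{2.1}$$
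The Markov property then gives, almost everywhere, for $f,U\ge0$,
$$G_U^\Omega f=G^\Omega_{U+V}f+G_U^\Omega(VG^\Omega_{U+V}f)=G_{U+V}^\Omega(f+VG_U^\Omega f),\tag{2.2}$$
and, for bounded $\Omega$,
$$1-h_\Omega=G_0^\Omega(Vh_\Omega)=G_V^\Omega V.\tag{2.3}$$
In particular, if $u=G_{V+1}f$ with $f,Vu\in L^p$, then $u=J_1(f-Vu)\in W^{2,p}$. The inclusion $W^{2,p}\cap D(V)\subset D(H_p)$ follows by truncating $V$. With the closed graph theorem, this shows that the definitions of separation in §1 agree.

For a point $x$ and $k\in\mathbb Z$ write
$$B_k=B(x,2^k),\quad\tau_k=\tau_{B_k},\quad h_k(x)=h_{B_k}(x),\quad m_kg(x)=\langle g\rangle_{B_k},\quad I_kg=\sum_{i\le k}4^im_ig .$$
For $g\ge0$ we have $m_ig\le m_k(Mg)$ whenever $i\ge k$. We also have
$$I_{k+2}\,g\lesssim J_{2^k}\,g\lesssim I_k(Mg).\tag{2.4}$$
To see this, scale to $k=0$. On $|y|<4$ the kernels of $I_2$ and $J_1$ are both comparable to $|y|^{2-d}$, $\log(8/|y|)$ or $1$, according as $d\ge3$, $d=2$ or $d=1$. The kernel of $J_1$ decays exponentially, so its tail contributes at most $C\sup_{i\ge0}m_ig$.

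Itô's formula for $e(t)|X_t-z|^2$, applied first with $V$ truncated, gives
$$r^2h_{B(z,r)}(z)\le 2d\;G_V^{B(z,r)}1(z).\tag{2.5}$$
In particular $h_{B(z,r)}(z)\le 2d/(\mu r^2)$ if $V\ge\mu>0$ on $B(z,r)$.

Define the *killing rate* at scale $2^k$ and its partial sums by
$$\kappa_k(x)=\langle1-h_{B_k}\rangle_{B_k}\in[0,1],\qquad\sigma_k=\sum_{i\le k}\kappa_i .$$
Part (c) of the next lemma is a Wiener-type estimate of the kind proved by Maz'ya and by Dal Maso–Mosco [7].

**Lemma 6.** *For all $x$, $k$ and $f\ge0$:*

(a) $\kappa_k(x)\le2^d\kappa_{k+1}(y)$ *if* $|x-y|\le2^k$.

(b) $h_{k-1}-h_k\lesssim\kappa_kh_{k-2}$.

(c) $h_k\le\exp(-2^{-d-1}\sigma_{k-2})$.

(d) $h_{k+2}\lesssim h_k\cdot m_{k+1}h_k$.

(e) $E_x\int_{\tau_{k-1}}^{\tau_k}e(t)\,dt\gtrsim4^kh_k(x)$, *and* $E_x\int_{\tau_{k-1}}^{\tau_k}e(t)f(X_t)\,dt\lesssim4^kh_{k-2}(x)\,m_kf(x)$.

(f) *If $u=G_Vf$ is bounded and $w_k(x)=E_x[e(\tau_k)u(X_{\tau_k})]$, then* $\kappa_{k-1}w_k\lesssim4^kh_{k-2}\,m_k(Vu)$.

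*Proof.* By the strong Markov property and $e\le1$, each $h_\Omega$ satisfies the sub-mean value inequality on balls contained in $\Omega$.

(a) This follows from $B(x,2^k)\subset B(y,2^{k+1})$ and the monotonicity of $h_\Omega$.

(b) Let $\psi\ge0$ on $B_k$, and suppose that $P\psi(z):=E_z\psi(X_{\tau_{k-1}})\le\psi(z)$ on $B_{k-1}$. Since $P\psi$ is a Poisson integral, Harnack's inequality gives
$$E_x[e(\tau_{k-1})\psi(X_{\tau_{k-1}})]\le h_{k-2}(x)\sup_{\partial B_{k-2}}P\psi\lesssim h_{k-2}(x)\langle P\psi\rangle_{B_{k-1}}\lesssim h_{k-2}(x)\langle\psi\rangle_{B_k}.\tag{2.6}$$
For $\psi=1-h_{B_k}$ the left side equals $h_{k-1}(x)-h_k(x)$.

(c) If $z\in\partial B_k$, then $B_k\subset B(z,2^{k+1})\subset B_{k+2}$. Hence
$$1-h_{B_{k+2}}(z)\ge\langle1-h_{B_{k+2}}\rangle_{B(z,2^{k+1})}\ge2^{-d}\kappa_k(x).$$
Thus $h_{k+2}\le(1-2^{-d}\kappa_k)h_k$. Iterating gives $h_k^2\le h_kh_{k-1}\le\exp(-2^{-d}\sigma_{k-2})$.

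(d) We have $h_{k+2}(x)\le h_k(x)\sup_{\partial B_k}h_{B_{k+2}}\le2^dh_k(x)\langle h_{B_{k+2}}\rangle_{B_{k+1}}$. Moreover $h_{B_{k+2}}(y)\le h_k(y)$ for $y\in B_{k+1}$.

(e) If $z\in\partial B_{k-1}$, then $B(z,2^{k-1})\subset B_k$, so (2.5) gives $G_V^{B_k}1(z)\gtrsim4^kh_{B_k}(z)$. The Markov property at $\tau_{k-1}$ gives the first bound. The second follows from (2.6) with $\psi=G_0^{B_k}f$, because $\langle G_0^{B_k}f\rangle_{B_k}\le4^km_kf(x)$.

(f) For $z\in B_k$ let $w(z)=E_z[e(\tau_k)u(X_{\tau_k})]$ and $\bar w(z)=E_zu(X_{\tau_k})$. Then $w\le u$ and $\bar w$ is harmonic. By (2.1), almost everywhere in $B_k$,
$$\bar w-w=G_0^{B_k}(Vw)\le G_0^{B_k}(Vu).$$
For $z\in B_{k-1}$ we have $w(z)\le E_z[e(\tau_{k-1})\bar w(X_{\tau_{k-1}})]$. By Harnack's inequality, $\bar w\approx\bar w(x)$ on $\overline{B_{k-1}}$. Therefore
$$w(x)\lesssim h_{k-1}(x)\bar w(x),\qquad \bar w(z)-w(z)\gtrsim\bar w(x)\,(1-h_{B_{k-1}}(z)).$$
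Averaging the second inequality over $B_{k-1}$ gives $\kappa_{k-1}(x)\bar w(x)\lesssim4^km_k(Vu)(x)$. Combine this with the first inequality and $h_{k-1}\le h_{k-2}$. ∎

We shall also use the following bound, obtained by comparison with $\int_0^\infty e^{-cs}ds$:
$$\sum_lt_l\exp\Big(-c\sum_{i\le l}t_i\Big)\le\frac1c\qquad(t_i\ge0,\ c>0).\tag{2.7}$$

## 3. Proof of Theorem 1

The best constant in (1.2) at scale $r$ is comparable to $\|V_rJ_r\|_{p\to p}$. So it suffices to prove the two inequalities between $S_R$ and $N_R$.

### 3.1. Necessity

Since $S_r\le S_R$ for $r\le R$, by scaling we need only show $\|Vh_0J_1\|_{p\to p}\lesssim S_1$.

Let $g\ge0$. For $t<\tau_k$ we have $Mg(X_t)\ge m_kg(x)$. Lemma 6(e) therefore gives
$$G_V^{B_0}(Mg)(x)\gtrsim\sum_{k\le0}4^kh_k(x)\,m_kg(x)\ge h_0(x)I_0g(x).$$
For $F\ge0$ and $y\in B_0$ we have $G_V^{B_0}F(y)\le G_0^{B(y,2)}F(y)\lesssim MF(y)$. So by (2.2),
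$$G_V^{B_0}F=G_{V+1}^{B_0}(F+G_V^{B_0}F)\lesssim G_{V+1}(MF).$$
This identity holds at every point of $B_0$, because the added potential is bounded. Together with (2.4) we obtain $Vh_0J_1g\lesssim VG_{V+1}(M^3g)$. The maximal theorem finishes the proof.

### 3.2. Sufficiency: a reduction

By scaling, and by monotone convergence when $R=\infty$, we may take $R=1$. Put $N=1+N_1$, assumed finite, and $W=V+1$.

**For the rest of §3, the quantities $e,h_k,\kappa_k,\sigma_k,w_k$ refer to $W$.** We write $h_k^V$ for the gauge of $V$. We claim that
$$\|Wh_kI_{k+2}\,g\|_p\lesssim N\|g\|_p\qquad(k\in\mathbb Z,\ g\ge0).\tag{3.1}$$
For $k\le0$ this follows from $Wh_k\le V_{2^k}+1$ and (2.4).

For $k\ge1$, the Markov property at $\tau_0$ and (2.5) with $\mu=1$ give $h_k\lesssim4^{-k}h_0^V$. Also $I_{k+2}g\lesssim4^kI_0(Mg)$. Hence $Wh_kI_{k+2}g\lesssim(V_1+1)J_1(Mg)$, and (3.1) follows.

Since $W\ge1$, we have $h_k\to0$ and $\sigma_k\to\infty$ as $k\to\infty$. At regular points $h_k>0$. So by Lemma 6(c), $\sigma_k$ is finite there and tends to $0$ as $k\to-\infty$.

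### 3.3. The window estimate

Put $T_kg=W\,4^kh_{k-2}\,m_kg$.

**Lemma 7.** *For each $0\le g\in L^p$ there is a function $\Phi$, with $\|\Phi\|_p\lesssim N\|g\|_p$, that has the following property. If $x\in\mathbb R^d$, $L\ge1$, and $\mathcal J\subset\mathbb Z$ is an interval, bounded above, with $\sum_{k\in\mathcal J}\kappa_k(x)\le L$, then*
$$\sum_{k\in\mathcal J}T_kg(x)\lesssim L^{1/p'}\,\Phi(x).$$

*Proof.* Define
$$F_l=Wh_{l-2}\,I_l\big(h_{l-2}^{1/2}Mg\big),\qquad\Phi=\Big(\sum_{l\in\mathbb Z}\kappa_{l+1}F_l^p\Big)^{1/p}.$$
By Lemma 6(c) and $\kappa_i\le1$,
$$h_{l-2}^{1/2}\lesssim\exp(-2^{-d-2}\sigma_{l+2}).\tag{3.2}$$

*The norm of $\Phi$.* The kernel of $I_l$ is supported in $|x-y|\le2^l$. There $\kappa_{l+1}(x)\le2^d\kappa_{l+2}(y)$, so the factor $\kappa_{l+1}^{1/p}$ can be moved inside $I_l$. Using (3.1), and then (3.2) and (2.7), we get
$$\|\Phi\|_p^p\lesssim N^p\int\sum_l\kappa_{l+2}\,h_{l-2}^{p/2}\,(Mg)^p\lesssim N^p\|g\|_p^p .$$

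*The pointwise bound.* Let $b=\max\mathcal J$ and $k\in\mathcal J$. We have $m_kg(x)\le Mg(y)$ for $y\in B_{k-3}$. So Lemma 6(d) gives
$$T_kg(x)\lesssim W(x)\frac{4^{k-3}}{|B_{k-3}|}\int_{B_{k-3}}h_{k-4}(x)\,h_{k-4}(y)\,Mg(y)\,dy.\tag{3.3}$$
Fix $y\in B_{k-3}$. Telescoping and using Lemma 6(b) and (a),
$$\begin{aligned}h_{k-4}(x)h_{k-4}(y)&=\sum_{l\ge k-3}\big[h_{l-1}(x)h_{l-1}(y)-h_l(x)h_l(y)\big]\\&\lesssim\sum_{l\ge k-3}\big(\kappa_l(x)+\kappa_l(y)\big)h_{l-2}(x)h_{l-2}(y)\\&\lesssim\sum_{l\ge k-3}\kappa_{l+1}(x)\,h_{l-2}(x)\,h_{l-2}(y).\end{aligned}$$
Lemma 6(a) also gives $\sum_{b<i\le l+1}\kappa_i(x)\le2^d\sigma_{l+2}(y)$. By (3.2),
$$h_{l-2}(y)\lesssim\omega_l\,h_{l-2}(y)^{1/2},\qquad\text{where }\ \omega_l=\exp\Big(-2^{-2d-2}\sum_{b<i\le l+1}\kappa_i(x)\Big)\le1 .$$
Insert these bounds in (3.3), sum over $k\in\mathcal J$, and interchange the sums. This gives
$$\sum_{k\in\mathcal J}T_kg(x)\lesssim\sum_{l\ge\inf\mathcal J-3}\kappa_{l+1}(x)\,\omega_l\,F_l(x).$$
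The weights $\kappa_{l+1}(x)\omega_l$ in this sum have total mass $\lesssim L$. Indeed, the terms with $l+1\le b$ contribute at most $L+2$, and the others contribute $O(1)$ by (2.7). Hölder's inequality with these weights completes the proof. ∎

### 3.4. Absorption

Let $f\ge0$ be bounded and compactly supported, and suppose $\sigma_1\le n$ on $\{f\ne0\}$ for some $n\ge 1$. Every nonnegative $L^p$ function is an almost everywhere increasing limit of such functions. Put $u=G_Wf$. Since $u\le J_1f$, the function $u$ is bounded and decays exponentially. By Lemma 6(e), for every integer $K$,
$$Wu\lesssim\sum_{k\le K}T_kf+Ww_K.\tag{3.4}$$

*Step 1: $Wu\in L^p$.* Take $K=0$. We have
$$Ww_0\le Wh_0\sup_{\partial B_0}u\le C_f\,Wh_0\,I_0(e^{-|\cdot|/2}),$$
which lies in $L^p$ by (3.1).

The nonzero terms of the sum in (3.4) have indices in the interval $\mathcal J(x)=\{k\le0:m_kf(x)>0\}$. If $j\in\mathcal J(x)$, choose $y\in B_j$ with $f(y)\ne0$. Lemma 6(a) gives $\sum_{j\le k\le0}\kappa_k(x)\le2^d\sigma_1(y)\le2^dn$. So Lemma 7 applies with $L=2^dn$, and the sum lies in $L^p$.

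*Step 2: the uniform bound.* Fix $L\ge1$. For regular $x$ let $K=K(x)$ be the least integer with $\sigma_{K-1}(x)\ge L$. Then $\sigma_K(x)\le3L$.

The sequence $w_k(x)=E_x\int_{\tau_k}^\infty e(t)f(X_t)\,dt$ is nonincreasing in $k$. So Lemma 6(f) gives, at $x$,
$$L\,Ww_K\le\sum_{k\le K}\kappa_{k-1}Ww_k\lesssim\sum_{k\le K}T_k(Wu).$$
With (3.4) this yields $Wu\lesssim\sum_{k\le K}T_k(f+L^{-1}Wu)$. By Step 1 we may apply Lemma 7 to $g=f+L^{-1}Wu$, and we obtain
$$\|Wu\|_p\le C_0N\big(L^{1/p'}\|f\|_p+L^{-1/p}\|Wu\|_p\big),$$
where $C_0=C_0(d,p)\geq 1$.

Choose $L=(2C_0N)^p$ and absorb the last term. This gives $\|Wu\|_p\le(2C_0N)^p\|f\|_p$. By monotone convergence, $S_1\le(2C_0N)^p$. ∎

## 4. Proofs of the corollaries

We use two classical facts about a function $U\ge0$. Put $\|U\|_{q,r}=\sup_{x,\ s\le r}s^2\langle U^q\rangle_{B(x,s)}^{1/q}$. The first fact is
$$\|U\|_{p,r}\lesssim\|UJ_r\|_{p\to p}\le C(d,p,q)\,\|U\|_{q,r}\qquad\text{if }q>p,\ \text{ or if }q=p>d/2.\tag{4.1}$$
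The lower bound follows by testing on bump functions. The upper bound is the Fefferman–Phong inequality when $q>p$ [11, 16], and follows from Sobolev's embedding when $q=p>d/2$.

The second fact is Maz'ya's criterion: $\|UJ_r\|_{p\to p}^p\approx\sup_E\int_EU^p/\operatorname{cap}_r(E)$ [1, Theorem 7.2.1]. By scaling, the constants in both facts do not depend on $r$.

**Proof of Corollary 2.** On a ball $B$ of radius $r$ we have $V_{3r}\le Vh_{2B}\le V_r$. Also $V_r\le V_s$ for $s\le r$. By a covering argument, $(M_q)$ is therefore equivalent to $\sup_{r\le1}\|V_r\|_{q,r}<\infty$. Now combine Theorem 1 with the two facts above. The argument for all radii is the same. ∎

**Proof of Corollary 3.** The functions $V_r$ are radial. For necessity, cover the shell $s<|x|<s+r$ by $O((s/r)^{d-1})$ balls of radius $r$, and apply Theorem 1 and (4.1).

For sufficiency fix $r\le1$. Partition $(0,\infty)$ into intervals $[s,s+\rho]$ with $\rho=\min(r,s/4)$. On such an interval $V_r\le V_\rho$. Along any ray from the origin, (1.3) and the one-dimensional Sobolev inequality give
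$$\int_s^{s+\rho}V_r^p|\varphi|^p\,dt\lesssim\rho^{1-2p}\sup_{[s,s+\rho]}|\varphi|^p\lesssim\int_s^{s+\rho}\big(|\partial_t^2\varphi|^p+\rho^{-2p}|\varphi|^p\big)\,dt .$$
On this interval $t\approx s$ and $\rho^{-1}\le r^{-1}+5t^{-1}$. Insert the weight $t^{d-1}$, sum over the intervals, and integrate over directions. This gives
$$\|V_r\varphi\|_p\lesssim\|\nabla^2\varphi\|_p+r^{-2}\|\varphi\|_p+\big\||x|^{-2}\varphi\big\|_p .$$
The first and third terms are $\lesssim\|\Delta\varphi\|_p$, by the Calderón–Zygmund inequality and by Rellich's inequality, which holds for $1<p<d/2$. This proves (1.2).

For the last assertion let $\mu=\operatorname{ess\,inf}_{[3s/4,\,3s/2]}V$. If $s\le|x|\le s+r$, then (2.5) gives $\mu\,h_{B(x,r)}(x)\le2d\,r^{-2}$. Hence $V_r\lesssim r^{-2}$ there, and (1.3) follows. ∎

Perelmuter's potential [15] has height comparable to $s^{1-d}$ on $[s,s+s^{d-1}]$ for $s=2^{-n}$. Its Newtonian potential is bounded, so its gauges are bounded below by Jensen's inequality. For $p=2$ and $r=s/4$, the quantity in (1.3) is then comparable to $s^{4-d}$, which is unbounded for $d\geq 5$. This recovers his counterexample.

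## 5. Uniform separation and the proof of Theorem 4

In §§5–6, constants may also depend on $S$, on $q$, or on the constants in $SRH_q$. They never depend on $\lambda$ or on the ball. All hypotheses are invariant under translations, dilations and multiplication of $V$ by positive constants.

Suppose $V$ is uniformly $L^p$-separated. For a unit ball or unit cube $\Omega$ put
$$u_\lambda=G_{\lambda V}^\Omega1,\qquad g_\lambda=\lambda Vu_\lambda .$$
Since $G^\Omega_{\lambda V}\le G_{\lambda V}$, and by (2.2),
$$\|g_\lambda\|_{L^p(\Omega)}\le S|\Omega|^{1/p},\qquad0\le u_\lambda=u_0-G_0^\Omega g_\lambda .\tag{5.1}$$

**Lemma 8.** *Let $Q$ be a unit cube and $u_0=G_0^Q1$. For each $\eta>0$ there is $\delta=\delta(\eta,S,d,p)>0$ with the following property. If $g\ge0$, $\|g\|_{L^p(Q)}\le S$, $u=u_0-G_0^Qg\ge0$ and $\eta\le\int u\big/\int u_0\le1-\eta$, then $\int gu\ge\delta$.*

*Proof.* Otherwise there are such pairs $(g^{(n)},u^{(n)})$ with $\int g^{(n)}u^{(n)}\to0$ and $g^{(n)}\rightharpoonup g$ in $L^p$. The operator $G_0^Q$ is compact on $L^p(Q)$, and $0\le u^{(n)}\le u_0$. So $u^{(n)}\to u=G_0^Q(1-g)$ in $L^{p'}$. Hence $gu=0$ almost everywhere.

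Since $u\in W^{2,p}_{\rm loc}$, we have $1-g=-\Delta u=0$ almost everywhere on $\{u=0\}$. Thus $1-g=1_{\{u>0\}}$, that is, $u=G_0^Q1_{\{u>0\}}$. The Green function is strictly positive, so $u=0$ or $u=u_0$. Both contradict the bounds on $\int u$. ∎

**Proposition 9.** *If $V$ is uniformly $L^p$-separated, then $\log V\in BMO$.*

*Proof. Step 1: a sharp threshold in $\lambda$.* Rescale a given cube $Q$ to unit size, and put $t(\lambda)=\int u_\lambda\big/\int u_0$. This function is continuous and nonincreasing, with $t(0+)=1$. By (2.2) and symmetry,
$$\int(u_{\lambda/2}-u_\lambda)=\tfrac12\int\lambda Vu_{\lambda/2}u_\lambda\ge\tfrac12\int g_\lambda u_\lambda .$$
So by Lemma 8, $t(\lambda/2)-t(\lambda)\ge c(\eta)>0$ whenever $\eta\le t(\lambda)\le1-\eta$. Consequently any two values of $\lambda$ in this range have ratio at most $C(\eta)$.

If $V\not\equiv0$ on $Q$, then $t(\lambda)<1$ for $\lambda>0$, and it follows that $t(\lambda)\to0$ as $\lambda\to\infty$. Every cube lies in such a cube, and $u_\lambda$ increases with the domain. So $t(\lambda)\to0$ for every cube. Choose $\lambda_Q$ with $t(\lambda_Q)=\frac12$.

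*Step 2: the distribution of $V$ on $Q$.* At $\lambda=\lambda_Q$, (5.1) gives $\int g_\lambda u_0=\frac12\int u_0$. Together with $\|g_\lambda\|_p\le S$, this shows that $g_\lambda\ge c$ on a set of measure at least some $\theta>0$. On that set $V\ge v_Q:=c'/\lambda_Q$.

Put $\varepsilon=2^{-d-1}\theta$. Choose $\lambda$ with $t(\lambda)=1-\eta$, where $\eta$ is small depending on $\varepsilon$. Apply Chebyshev's inequality to $u_0-u_\lambda$ and to $g_\lambda$. Outside a set of measure $\varepsilon$ we get $u_\lambda\gtrsim1$ and $g_\lambda\lesssim1$. There $V\lesssim1/\lambda\lesssim v_Q$, by Step 1.

Undoing the scaling, we obtain $\Lambda>1$ such that every cube $Q$ has a number $v_Q>0$ with
$$|Q\cap\{V\ge v_Q\}|\ge\theta|Q|,\qquad|Q\cap\{V>\Lambda v_Q\}|\le2^{-d-1}\theta|Q|.\tag{5.2}$$

*Step 3: iteration.* By (5.2), $v_{Q'}\le\Lambda v_Q$ for each dyadic child $Q'$ of any cube $Q$. Consider the maximal dyadic subcubes $Q'\subset Q$ with $v_{Q'}>\Lambda v_Q$. They satisfy $v_{Q'}\le\Lambda^2v_Q$, and by (5.2) their total measure is at most $|Q|/2$. Outside them $V\le\Lambda^2v_Q$ almost everywhere, by (5.2) and the density theorem. Iterating,
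$$|Q\cap\{V>\Lambda^{2n}v_Q\}|\le2^{-n}|Q|.$$
Choose $\gamma>0$ with $\Lambda^{4\gamma}<2$. Then $\langle V^{2\gamma}\rangle_Q^{1/2}\lesssim v_Q^\gamma\lesssim\langle V^\gamma\rangle_Q$ for all cubes. So $V^\gamma\in RH_2\subset A_\infty$, and $\log V\in BMO$ [6, 20]. ∎

Whenever $\log V\in BMO$, we have $v(B')\approx v(B)$ for intersecting balls of comparable radii. The John–Nirenberg inequality also gives some $\gamma>0$ with
$$\big\langle(V/v(B))^{\pm\gamma}\big\rangle_B\lesssim1.\tag{5.3}$$
Below, a superscript $\lambda$ refers to the potential $\lambda V$.

**Lemma 10.** *If $V$ is uniformly $L^p$-separated, there is $\beta>0$ such that $\langle1-h^\lambda_B\rangle_B\lesssim(\lambda a(x,r))^\beta$ for all $B=B(x,r)$ and $\lambda>0$.*

*Proof.* We may assume $r=1$ and $s:=\lambda v(B)\le1$. By (2.3) and symmetry, $\langle1-h_B^\lambda\rangle_B=\langle g_\lambda\rangle_B$. On $\{V\le s^{-1/2}v(B)\}$ we have $g_\lambda\lesssim s^{1/2}$. By (5.3) the rest of $B$ has measure $\lesssim s^{\gamma/2}$. By Hölder's inequality and (5.1), it contributes $\lesssim s^{\gamma/(2p')}$. ∎

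**Proof of Theorem 4.** Let $V$ be uniformly $L^p$-separated and let $B$ be a unit ball. Choose $q$ with $\max(1,d/2)<q<p$. Then
$$\|u_0-u_\lambda\|_\infty=\|G_0^Bg_\lambda\|_\infty\lesssim\|g_\lambda\|_q .$$
We have $\|g_\lambda\|_p\lesssim1$, and $\|g_\lambda\|_1\lesssim(\lambda v(B))^\beta$ by the proof of Lemma 10. Take $\lambda=c/v(B)$ with $c$ a sufficiently small constant. By interpolation $\|g_\lambda\|_q$ is then so small that $u_\lambda\gtrsim1$ on $\frac12B$. Now (5.1) and Jensen's inequality give
$$\langle V^p\rangle_{\frac12B}^{1/p}\lesssim v(B)\lesssim v(\tfrac12B)\le\langle V\rangle_{\frac12B}.$$
Thus $V\in RH_p$.

The reverse implication is the theorem of [17, 2]. It also follows from Theorem 5(1): by Gehring's lemma, $V\in RH_q\subset SRH_q$ for some $q>p$. ∎

## 6. Proof of Theorem 5

### Part 1

Let $B=B(x,s)$ and $h=h_B^\lambda$. By (2.3), $\int_B\lambda Vh\,G_0^B1=\int_B(1-h)\le|B|$. Hence $\langle\lambda Vh\rangle_{\frac12B}\lesssim s^{-2}$.

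A bounded nonnegative function with the sub-mean value property satisfies $h(x)\le C_\alpha\langle h^\alpha\rangle_{\frac12B}^{1/\alpha}$ for every $\alpha>0$. We use this standard fact as in [2, §5]. With $\alpha=\gamma/(1+\gamma)$, Hölder's inequality and (5.3) give
$$h(x)\lesssim\langle Vh\rangle_{\frac12B}\,\langle V^{-\gamma}\rangle_{\frac12B}^{1/\gamma}\lesssim\frac1{\lambda a(x,s)}.$$
Since $h^\lambda_{B(x,r)}(x)\le h^\lambda_{B(x,s)}(x)$ for $s\le r$, we obtain
$$(\lambda V)_r\lesssim U_r:=\frac{V}{a^*(\cdot,r)}\qquad\text{for all }\lambda,r>0 .$$
We have $U_r\le U_s$ for $s\le r$. So $V\in SRH_q$ implies $\sup_r\|U_r\|_{q,r}<\infty$. Now apply (4.1) and Theorem 1 with $R=\infty$ to $\lambda V$. ∎

### Part 2

By Proposition 9, $\log V\in BMO$. Let $B$ be a unit ball, normalize $v(B)=1$, and write $a^*=a^*(\cdot,1)$. We must bound $\int_B(V/a^*)^q$. By Theorem 1 and (4.1),
$$\int_{2B}(\lambda Vh_0^\lambda)^p\lesssim1\qquad(\lambda>0).\tag{6.1}$$

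*Step 1: a lower bound for the gauge.* There are $c_0,C>0$, depending only on $d$, such that at regular points $y$,
$$\sup_{k\le0}\kappa^\lambda_k(y)\le c_0\quad\Longrightarrow\quad h^\lambda_0(y)\ge e^{-C\sigma^\lambda_0(y)}.\tag{6.2}$$
To prove this, drop the superscript. Since $h_k(y)\to1$ as $k\to-\infty$, we have $h_{k-2}\le2h_{k-1}$ for all very negative $k$. Whenever this inequality holds, Lemma 6(b) gives $h_k\ge(1-C'\kappa_k)h_{k-1}\ge\frac12h_{k-1}$. So these inequalities hold for all $k\le0$, and their product gives (6.2).

*Step 2: a level set estimate.* Fix $q<q_1<p$. We claim that there is $\vartheta\in(0,1)$ such that, for all $\lambda>0$ and $T\ge1$,
$$\big|\{x\in B:\ \lambda a^*(x)\le\vartheta,\ \lambda V(x)>T\}\big|\lesssim T^{-q_1}.\tag{6.3}$$

Let $x$ be a Lebesgue point of $\log V$ in this set. The continuous function $s\mapsto\lambda v(B(x,s))$ exceeds $T$ for small $s$ and is less than $T$ at $s=1$. Let $s<1$ be the largest radius at which it equals $T$, and put $B'=B(x,s)$.

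By the $BMO$ condition and the weak $(1,1)$ inequality,
$$M\big(1_{2B'}\,|\log V-\log v(B')|\big)\lesssim1$$
on a set $E\subset B'$ with $|E|\ge|B'|/2$. For almost every $y\in E$ we therefore have $\lambda V(y)\gtrsim T$, and $v(B(y,\rho))\lesssim v(B')$ for $\rho\le s$. For $s\le\rho\le1$ we have $v(B(y,\rho))\approx v(B(x,\rho))$. By the maximality of $s$ and the bound $\lambda a^*(x)\le\vartheta$, both cases give
$$\lambda a(y,\rho)\lesssim\min(\vartheta,\rho^2T)\qquad(0<\rho\le1),$$
with a constant independent of $\vartheta$.

Lemma 10 now gives $\kappa_k^\lambda(y)\lesssim\min(\vartheta,4^kT)^\beta$ for $k\le0$. Summing,
$$\sigma_0^\lambda(y)\lesssim\vartheta^\beta\big(1+\log(T/\vartheta)\big).$$
For small $\vartheta$, (6.2) yields $h_0^\lambda(y)\ge c_\vartheta T^{-C\vartheta^\beta}$. Fix $\vartheta$ so small that also $p(1-C\vartheta^\beta)\ge q_1$. Then
$$|B'|\lesssim T^{-q_1}\int_{B'}(\lambda Vh_0^\lambda)^p .$$
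The balls $B'$ lie in $2B$, so Vitali's covering lemma and (6.1) prove (6.3).

*Step 3: summation.* On $B$ we have $a^*\gtrsim1$, and $a^*<\infty$ at Lebesgue points of $\log V$. So, up to a null set, $B$ is the union of the sets $E_j=B\cap\{2^{j-1}<a^*\le2^j\}$ over $j\ge-j_0$, where $j_0$ is a constant.

Let $T\ge2/\vartheta$. Applying (6.3) with $\lambda=2^{-j}\vartheta$, and separately (5.3), we get
$$|E_j\cap\{V>Ta^*\}|\lesssim\min\big(T^{-q_1},\,2^{-j\gamma}\big).$$
Summing over $j$ gives $|B\cap\{V>Ta^*\}|\lesssim T^{-q_1}\log T$. Since $q<q_1$, it follows that $\int_B(V/a^*)^q\lesssim1$. ∎
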